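\documentclass[11pt]{article}
\usepackage[margin=2.3cm,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ei}{\mathsf{ei}}
\newcommand{\es}{\mathsf{es}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Three growth regimes for the transition front of the\\ randomized F-KPP equation in higher dimensions}
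\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the width of the transition front of the Fisher-KPP equation in a random medium in $\R^d$. For an arbitrary bounded medium, we bound this width by a quantity that involves only the linearized equation. For media with finite range of dependence, this gives a width of $O(\ln t)$ under the usual velocity condition, and of $O((\ln t)^{1/d})$ if the squared Lyapunov exponent is smaller than the maximal growth rate. We prove lower bounds for Poissonian media, showing that both the order $(\ln t)^{1/d}$ and this threshold are sharp. In particular, for $d\ge2$ the width undergoes a second phase transition: its growth exponent on the scale $\ln t$ takes the three values $0$, $1/d$ and $1$.
\end{abstract}

\section{Introduction}

This article is about the solution $w$ of the reaction-diffusion equation
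\begin{equation}\label{KPP}\tag{F-KPP}
\begin{split}
w_t(t,x)&=\tfrac12\Delta w(t,x)+\xi(x)F(w(t,x)),\qquad (t,x)\in(0,\infty)\times\R^d,\\
w(0,\cdot)&=\mathbf 1_{B(0,1)},
\end{split}
\end{equation}
in any dimension $d\ge1$. The non-linearity is of KPP type, for instance $F(w)=w(1-w)$. The potential $\xi$ takes values in an interval $[\ei,\es]\subset(0,\infty)$, and will mostly be a stationary random field.

For constant $\xi$ the equation goes back to Fisher \cite{Fi} and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. The state $1$ then invades the state $0$ at linear speed \cite{AW}, and the two are separated by a layer of bounded thickness. \v Cern\'y, Drewitz and Schmitz \cite{CDS} discovered that randomness can destroy this picture. For $d=1$ and a Poissonian potential with $\es>2\ei$, they showed that the layer has width at least of order $\ln t$ along a sequence of times. They asked whether $\ln t$ is also an upper bound, and for which potentials the width stays bounded.

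We treat these questions in all dimensions, our main interest being $d\ge2$. There the front is a rough hypersurface whose position is only coarsely understood, so its width cannot be found by locating its level sets. We instead compare the solution with its own time shifts. It turns out that the answer for $d\ge2$ contains a phase transition which has no counterpart on the line.

\section{Model and results}

We assume that $F\in C^1([0,1])$ is positive on $(0,1)$, that $F(1)=0$, and that for some $K_F<\infty$,
\begin{equation}\label{NL}\tag{NL}
w-K_Fw^2\le F(w)\le w,\qquad w\in[0,1].
\end{equation}
This includes the non-linearities of \cite{CDS}. The potential is locally H\"older continuous and satisfies
\begin{equation}\label{BDD}\tag{BDD}
0<\ei\le\xi(x)\le\es<\infty,\qquad x\in\R^d.
\end{equation}

\begin{definition}
For $\varepsilon\in(0,\frac12)$, let $\mathcal C_\varepsilon(t)$ be the connected component of $\{w(t,\cdot)>1-\varepsilon\}$ containing the origin. The \emph{width of the transition front} is
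\[
L_\varepsilon(t):=\sup\{\dist(x,\mathcal C_\varepsilon(t)):w(t,x)\ge\varepsilon\}.
\]
Replacing $\mathcal C_\varepsilon(t)$ by the whole set $\{w(t,\cdot)\ge1-\varepsilon\}$ defines $\underline L_\varepsilon(t)\le L_\varepsilon(t)$.
\end{definition}

The quantity $L_\varepsilon$ is the analogue of the width in \cite{CDS}, and $\underline L_\varepsilon$ is the width introduced by Zlato\v s \cite{Z2}. We prove upper bounds for the former and lower bounds for the latter, so that all results hold for both. The level $\varepsilon$ is arbitrary and fixed.

Let $p_t(x,y)$ be the fundamental solution of the parabolic Anderson model $u_t=\frac12\Delta u+\xi u$. For $\gamma\ge\es$ define the \emph{travel cost}
\[
a_\gamma(x,y):=\inf_{n\in\N}\{\gamma n-\ln p_n(x,y)\},\qquad \N=\{1,2,\dots\}.
\]
Our first result involves no randomness.

\begin{theorem}\label{thm:det}
Let $\es<\gamma<\gamma'\le\frac43\gamma$ and $\delta>0$, and set
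\[
\D(r):=\sup_{x,y\in B(0,r)}\Big(\frac{a_\gamma(x,y)}{\gamma}-\frac{a_{\gamma'}(x,y)}{\gamma'}+\delta|x-y|\Big)_+ .
\]
There is $C=C(d,\ei,\es,F,\varepsilon,\gamma,\gamma',\delta)$ such that for every potential satisfying \eqref{BDD},
\[
L_\varepsilon(t)\le C\,(1+\D(t^2))\qquad\text{for all }t\ge C.
\]
\end{theorem}

For random potentials we require that
\begin{equation}\label{FRD}\tag{FRD}
\xi\text{ is stationary and has a finite range of dependence.}
\end{equation}
The \emph{Lyapunov exponents} $\alpha_\gamma(x):=\lim_{n\to\infty}n^{-1}a_\gamma(0,nx)$ then exist and are deterministic, see Section~\ref{sec:random}. We consider two conditions on them, where $e$ ranges over unit vectors:
\begin{gather}
\text{for every $e$ there is $\gamma>\es$ with }\ \alpha_\gamma(e)/\gamma>\alpha_\es(e)/\es;\label{VEL}\tag{VEL}\\
\max_e\alpha_\es(e)^2<\es.\label{SVEL}\tag{SVEL}
\end{gather}
For $d=1$, \eqref{VEL} is the condition $v_0>v_c$ of \cite{CDS,DS}. By Jensen's inequality, $\E\ln p_n(0,x)\ge n\E\xi(0)-|x|^2/(2n)-\frac d2\ln(2\pi n)$. Hence $\alpha_\es(e)^2\le2(\es-\E\xi(0))$, and \eqref{SVEL} holds whenever $\es<2\E\xi(0)$.

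\begin{theorem}\label{thm:upper}
Assume \eqref{BDD} and \eqref{FRD}. Then $\P$-a.s., as $t\to\infty$,
\begin{enumerate}
\item $L_\varepsilon(t)=O(\ln t)$ if \eqref{VEL} holds;
\item $L_\varepsilon(t)=O((\ln t)^{1/d})$ if \eqref{SVEL} holds;
\item $L_\varepsilon(t)=O(1)$ if $\es<2\ei$. This part does not require \eqref{FRD}.
\end{enumerate}
\end{theorem}

For the lower bounds, let $(\omega^i)$ be a Poisson point process on $\R^d$ with intensity $\nu>0$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\begin{equation}\label{poi}
\xi(x):=\ei+(\es-\ei)\sup_i m^i\chi(|x-\omega^i|),
\end{equation}
where the marks $m^i$ are either all equal to $1$ or i.i.d.\ uniform on $[0,1]$. For $d=\nu=1$ and constant marks this is the potential of \cite{CDS}. It is isotropic, so $\alpha_\es(x)=\alpha|x|$ for a number $\alpha\ge0$, and \eqref{SVEL} reads $\alpha^2<\es$.

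\begin{theorem}\label{thm:lower}
Let $\xi$ be given by \eqref{poi}. Then $\P$-a.s.,
\begin{enumerate}
\item $\limsup_{t\to\infty}\underline L_\varepsilon(t)/(\ln t)^{1/d}>0$ if $\es>2\ei$;
\item $\limsup_{t\to\infty}\underline L_\varepsilon(t)(\ln\ln t)^{C}/\ln t>0$ for some $C=C(d)$, if the marks are uniform and $\alpha^2>\es$.
\end{enumerate}
\end{theorem}

Thus, if $\es>\max(2\ei,\alpha^2)$, then
\[
0<\limsup_{t\to\infty}\frac{L_\varepsilon(t)}{(\ln t)^{1/d}}<\infty\qquad\P\text{-a.s.}
\]
For constant marks and $\nu|B(0,1)|>\ln2$ we have $\es<2\E\xi(0)$, so this conclusion holds as soon as $\es>2\ei$. The next statement shows that all three regimes occur in one family of potentials. Note that $\alpha$ depends on $\ei$ and $\es$ only through $h:=\es-\ei$.

\begin{corollary}\label{cor:phase}
Let $d\ge2$, let $\xi$ be given by \eqref{poi} with uniform marks, and fix $h>0$. For small enough $\nu$ we have $h<\alpha^2<2h$, and there is $\es_0\in[h,\alpha^2)$ such that $\P$-a.s.,
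\[
\limsup_{t\to\infty}\frac{\ln(1+L_\varepsilon(t))}{\ln\ln t}=
\begin{cases}
0,&\es>2h,\\
1/d,&\alpha^2<\es<2h,\\
1,&\es_0<\es<\alpha^2.
\end{cases}
\]
\end{corollary}

\subsection{Discussion and previous results}

The first order of propagation in random media is classical, see \cite{GF} for $d=1$ and \cite{LS} for general $d$. It yields $L_\varepsilon(t)=o(t)$. We are not aware of any earlier improvement of this bound for \eqref{KPP} in random media in $d\ge2$.

On the line much more is known. Under \eqref{VEL}, Drewitz and Schmitz \cite{DS} proved an invariance principle for the front, and \v Cern\'y, Drewitz and Oswald \cite{CDO} proved tightness for the associated branching Brownian motion. The ratio $\es/\ei=2$ appears in the non-existence result for transition fronts of Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ}, and in the existence result of Zlato\v s \cite{Z1}. Hamel and Nadin \cite{HN} and Drewitz, Hanigk and Hartung \cite{DHH} constructed deterministic media in which level set diameters grow linearly and like powers of $t$, respectively. For almost periodic media see \cite{LXZZ}. For $d=1$, parts (a) and (c) of Theorem~\ref{thm:upper} address the two questions of \cite{CDS}, for compactly supported initial data.

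For ignition non-linearities the width is bounded if $d=1$ \cite{NR}, and more generally if $d\le3$ \cite{Z2}. The latter paper leaves the KPP case aside, pointing out that burned pockets may then form far ahead of the front. Our results determine how far ahead they form in a random medium.

The three regimes can be explained as follows. Suppose the front crosses a region of potential $b$ towards an island of potential $\es$ at distance $R$. It needs time $R/\sqrt{2b}$ to arrive. Its tail, however, seeds the island, which ignites by time $R\sqrt{2(\es-b)}/\es$. If $b<\es/2$, a colony therefore appears ahead of the front. A whole ball of such low potential has probability $e^{-cR^d}$, which leads to $R\approx(\ln t)^{1/d}$. A thin channel has the much larger probability $e^{-R^{1+o(1)}}$, but the tail uses it only if it is cheaper than the surrounding medium, that is, if $2(\es-b)<\alpha^2$. A suitable $b$ exists exactly when $\alpha^2>\es$.

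The main work lies in the upper bounds, where every other mechanism has to be excluded. Theorem~\ref{thm:det} reduces this to a question about travel costs. Under \eqref{SVEL}, a concavity property of $a_\gamma^2$ (Lemma~\ref{lem:conc}) shows that only atypically \emph{large} costs can contribute to $\D$, and these require a deviation of volume order.

Several ingredients have precedents. Travel costs and their Lyapunov exponents are studied in \cite{Sz}. Concavity of the squared Lyapunov exponent, and the strict inequality in Lemma~\ref{lem:app}(a), were obtained by Rue\ss{} \cite{Ru} from a variational formula. Our version of the concavity holds at finite distance in any medium. It combines the Hardy weights of Devyver, Fraas and Pinchover \cite{DFP} with Davies' method \cite{Da}. Lemma~\ref{lem:tails} adapts arguments from first passage percolation \cite{Ke}, and the seeding of islands is the mechanism of \cite{NRRZ,CDS}.

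\medskip
\noindent\emph{Open Questions:}
\begin{enumerate}[(i)]
\item Our lower bounds hold along sequences of times. Does the width diverge along all times when $d\ge2$?
\item What happens for $d\ge2$ in the critical cases $\es=2\ei$ and $\es=\alpha^2$, which are not covered here?
\end{enumerate}

\noindent\emph{Organization of the article:} Section~\ref{sec:prelim} collects deterministic estimates. Theorems~\ref{thm:det}, \ref{thm:upper} and \ref{thm:lower} are proved in Sections~\ref{sec:det}, \ref{sec:random} and \ref{sec:lower}, and Corollary~\ref{cor:phase} in the appendix. The letters $c,C$ denote positive constants that may change from line to line. In Sections~\ref{sec:prelim} and \ref{sec:det} they depend on $\xi$ only through $\ei$ and $\es$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Consequences of the Feynman-Kac formula}

Let $X$ be a Brownian motion, started at $x$ under $P_x$, and let $q_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. The semigroup $S_tf(x)=E_x[e^{\int_0^t\xi(X_s)ds}f(X_t)]$ has the symmetric kernel $p_t$. Since $0\le\xi F(w)/w\le\xi$,
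\begin{equation}\label{gauss}
e^{\ei t}q_t(x-y)\le p_t(x,y)\le e^{\es t}q_t(x-y),\qquad q_\tau*w(s,\cdot)\le w(s+\tau,\cdot)\le S_\tau w(s,\cdot).
\end{equation}
We have $q_1(y-z)\le(1+\tau)^{d/2}e^{|x-y|^2/2\tau}q_{1+\tau}(x-z)$. Starting the equation at time $s-1$, we obtain for $v=w$ and for $v(t,\cdot)=p_t(\cdot,z)$ the Harnack inequality
\begin{equation}\label{harn}
v(s,y)\le e^{\es}(1+\tau)^{d/2}e^{|x-y|^2/2\tau}\,v(s+\tau,x),\qquad s\ge1,\ \tau>0.
\end{equation}

\begin{lemma}\label{lem:spread}
\begin{enumerate}
\item If $t\ge1$ and $w(t,x)\ge\varepsilon$, then $|x|\le Ct$.
\item If $s\ge1$ and $r\ge C(1-\ln w(s,y))$, then $w(s+r,\cdot)>1-\varepsilon$ on $B(y,\sqrt{\ei}\,r/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{gauss}. For (b), let $\phi$ be the principal Dirichlet eigenfunction of $-\frac12\Delta$, with maximum $1$, on a ball around $y$ whose eigenvalue is $\ei/4$. By \eqref{harn}, $w(s+1,\cdot)\ge cw(s,y)\phi$. Multiples of $e^{\ei t/4}\phi$ are subsolutions while they stay below $1/(2K_F)$. Hence $w\ge c\phi$ at some time before $s+r/2$. Now compare with the equation with potential $\ei$, whose solutions converge to $1$ uniformly on balls growing at any speed below $\sqrt{2\ei}$, see \cite{AW}.
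\end{proof}

The next lemma bounds the error of linearization by the value of $w$ at a single point.

\begin{lemma}\label{lem:lin}
For $\tau\ge1$ and $t\ge2\tau$ we have $S_\tau w(t-\tau,\cdot)(x)\le w(t,x)+e^{C\tau}w(t,x)^{4/3}$.
\end{lemma}

\begin{proof}
Let $f=w(t-2\tau,\cdot)$. By Duhamel's formula, \eqref{NL} and \eqref{gauss},
\[
S_\tau w(t-\tau,\cdot)(x)-w(t,x)\le e^{C\tau}\int_0^\tau q_r*(q_{2\tau-r}*f)^2(x)\,dr.
\]
The integrand equals $E[f(x+Y)f(x+Y')]$, where $Y,Y'$ are jointly Gaussian, each with density $q_{2\tau}$, and have correlation $r/2\tau\le\frac12$. By Nelson's hypercontractive inequality \cite{Ne}, it is at most $E[f(x+Y)^{3/2}]^{4/3}$. As $0\le f\le1$, this is at most $(q_{2\tau}*f(x))^{4/3}\le w(t,x)^{4/3}$.
\end{proof}

\subsection{Travel costs}

Write $\ell=|x-y|$. From \eqref{gauss},
\begin{equation}\label{abd}
\sqrt{2(\gamma-\es)}\,\ell\le a_\gamma(x,y)\le\sqrt{2(\gamma-\ei)}\,\ell+C\ln(2+\ell).
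\end{equation}
For $\gamma>\es$ the infimum defining $a_\gamma$ is therefore attained at some $n\le C(1+\ell)$. Restricting the Chapman-Kolmogorov integral to $B(y,1)$ and using \eqref{harn} gives $p_{n+m+2}(x,z)\ge cp_n(x,y)p_m(y,z)$, whence
\begin{equation}\label{tri}
a_\gamma(x,z)\le a_\gamma(x,y)+a_\gamma(y,z)+C.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\gamma_1,\gamma_2>\es$, $\theta\in(0,1)$ and $\gamma=\theta\gamma_1+(1-\theta)\gamma_2$. Then
\[
a_\gamma(x,y)\ge\big(\theta a_{\gamma_1}(x,y)^2+(1-\theta)a_{\gamma_2}(x,y)^2\big)^{1/2}-C\ln(2+\ell).
\]
\end{lemma}

\begin{proof}
Call a locally Lipschitz function $\rho$ \emph{$\gamma$-admissible} if
\[
\tfrac12\int|\nabla\rho|^2\phi^2\le\int\big(\tfrac12|\nabla\phi|^2+(\gamma-\xi)\phi^2\big)\qquad\text{for all }\phi\in C_c^\infty(\R^d).
\]
If $u$ solves $u_t=\frac12\Delta u+\xi u$ in a ball with Dirichlet boundary conditions, then $\phi=e^\rho u$ satisfies
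\[
\frac12\frac{d}{dt}\int\phi^2=\int\big(-\tfrac12|\nabla\phi|^2+\tfrac12|\nabla\rho|^2\phi^2+\xi\phi^2\big)\le\gamma\int\phi^2.
\]
Letting the ball grow yields $\|e^\rho S_tf\|_2\le e^{\gamma t}\|e^\rho f\|_2$ for bounded $f\ge0$ with compact support. By \eqref{harn}, $p_n(x,y)\le C\langle\mathbf 1_{B(x,1)},S_{n+2}\mathbf 1_{B(y,1)}\rangle$. Thus for every $\gamma$-admissible $\rho$,
\begin{equation}\label{davies}
a_\gamma(x,y)\ge\inf_{B(x,1)}\rho-\sup_{B(y,1)}\rho-C.
\end{equation}

We now construct admissible functions that nearly attain this bound. Fix $i\in\{1,2\}$, write $a_i=a_{\gamma_i}(x,y)$, and let $G_z=\int_1^\infty e^{-\gamma_it}p_t(\cdot,z)\,dt$. Then $\frac12\Delta G_z\le(\gamma_i-\xi)G_z$. With $g=\frac12\ln(G_xG_y)$ and $\rho_i=\frac12\ln(G_x/G_y)$, averaging the two inequalities for $\ln G_x$ and $\ln G_y$ gives
\[
\tfrac12\Delta g+\tfrac12|\nabla g|^2+\tfrac12|\nabla\rho_i|^2\le\gamma_i-\xi.
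\]
Since $\int(\Delta g+|\nabla g|^2)\phi^2\ge-\int|\nabla\phi|^2$, the function $\rho_i$ is $\gamma_i$-admissible. On $B(x,1)$ we have $G_x\ge c$ and, by \eqref{harn},
\[
G_y\le C\sum_{n\ge1}e^{-\gamma_in}p_n(x,y)\le C\sum_{n\ge1}\min(e^{-a_i},e^{-(\gamma_i-\es)n})\le C(1+\ell)e^{-a_i}.
\]
Hence $\rho_i\ge a_i/2-C\ln(2+\ell)$ on $B(x,1)$. By symmetry, $\rho_i\le-a_i/2+C\ln(2+\ell)$ on $B(y,1)$.

Finally, let $\bar a^2=\theta a_1^2+(1-\theta)a_2^2$ and $\rho=(\theta a_1\rho_1+(1-\theta)a_2\rho_2)/\bar a$. By the Cauchy-Schwarz inequality, $|\nabla\rho|^2\le\theta|\nabla\rho_1|^2+(1-\theta)|\nabla\rho_2|^2$. So $\rho$ is $\gamma$-admissible, and \eqref{davies} proves the lemma.
\end{proof}

\begin{corollary}\label{cor:D}
If $\gamma>\es$ and $0<\kappa<\sqrt\gamma$, there are $\gamma'$ and $\delta$ as in Theorem~\ref{thm:det} such that
\[
\D(r)\le C+\gamma^{-1}\sup_{x,y\in B(0,r)}\big(a_\gamma(x,y)-\kappa|x-y|\big)_+ .
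\]
\end{corollary}

\begin{proof}
Let $\gamma<\gamma'<\Gamma$ and $1-\theta=(\gamma'-\gamma)/(\Gamma-\gamma)$. By Lemma~\ref{lem:conc} and \eqref{abd},
\[
a_{\gamma'}\ge\psi(a_\gamma)-C\ln(2+\ell),\qquad \psi(u):=\big(\theta u^2+2(1-\theta)(\Gamma-\es)\ell^2\big)^{1/2}.
\]
The function $u/\gamma-\psi(u)/\gamma'$ is increasing in $u\ge0$, with slope at most $1/\gamma$. Therefore
\[
\frac{a_\gamma}\gamma-\frac{a_{\gamma'}}{\gamma'}\le\ell\Big[\frac\kappa\gamma-\frac{(\theta\kappa^2+2(1-\theta)(\Gamma-\es))^{1/2}}{\gamma'}\Big]+\frac{(a_\gamma-\kappa\ell)_+}{\gamma}+C\ln(2+\ell).
\]
The bracket vanishes at $\gamma'=\gamma$. Its derivative in $\gamma'$ at that point tends to $\kappa/\gamma^2-1/(\kappa\gamma)<0$ as $\Gamma\to\infty$. For large $\Gamma$ and $\gamma'$ close to $\gamma$ it thus equals $-2\delta$ with $\delta>0$, and the claim follows.
\end{proof}

\section{The width of the front in an arbitrary medium}\label{sec:det}

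In this section $\gamma,\gamma',\delta$ are as in Theorem~\ref{thm:det}. We consider
\[
M(x):=\max_{n\in\N}e^{-\gamma n}w(n,x),
\]
and let $n(x)$ be a maximizer. The key fact is that this maximum cannot be attained deep in the tail of the solution.

\begin{proposition}\label{prop:key}
There is $C_1<\infty$ such that the following holds for $t\ge C_1$ and every integer $\sigma$ with $C_1(1+\D(t^2))\le\sigma\le t$. If $n(x)\le2t$, then $w(n(x),x)\ge e^{-C\sigma}$.
\end{proposition}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\sigma=\lceil C_1(1+\D(t^2))\rceil$. By Lemma~\ref{lem:spread} we may assume $\sigma\le t$. Applying \eqref{harn} with $\tau=\lceil|x-y|\rceil\vee1$ gives
\begin{equation}\label{Mlip}
M(y)\le e^{C(1+|x-y|)}M(x).
\end{equation}
Fix $m\in\N$ with $e^{(\gamma-\es)m}\ge e^\gamma+2$. If $n(x)>m$, then $e^{(\gamma-\es)m}M(x)\le q_m*M(x)$ by \eqref{gauss}. By \eqref{Mlip} there is a constant $r_0$ such that points outside $B(x,r_0)$ contribute at most $M(x)$ to this convolution. Hence $M(y)\ge e^\gamma M(x)$ for some $y\in B(x,r_0)$. If instead $n(x)\le m$, then $M(x)\le Ce^{-(|x|-1)_+^2/2m}$, and \eqref{Mlip} with $y=0$ forces $|x|\le C$.

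Now let $w(t,x)\ge\varepsilon$, so that $M(x)\ge ce^{-\gamma t}$ by \eqref{harn}. As $M\le1$, iterating the above produces a finite chain $x=x_0,x_1,\dots,x_J$ with
\[
|x_{j+1}-x_j|<r_0,\qquad M(x_j)\ge ce^{-\gamma(t-j)},\qquad |x_J|\le C.
\]
Since $M(x_j)\le e^{-\gamma n(x_j)}$, we get $n(x_j)\le t-j+C\le2t$. Proposition~\ref{prop:key} gives $w(n(x_j),x_j)\ge e^{-C\sigma}$. By Lemma~\ref{lem:spread}(b), $w(t,\cdot)>1-\varepsilon$ on $B(x_j,2r_0)$ for all $j\ge C'\sigma$, with $C'$ a large constant. The same lemma shows that $x_J\in\mathcal C_\varepsilon(t)$ for large $t$. Thus $x_j\in\mathcal C_\varepsilon(t)$ for $j=\min(J,\lceil C'\sigma\rceil)$, and $\dist(x,\mathcal C_\varepsilon(t))\le C\sigma$.
\end{proof}

\subsection{A perturbation estimate}

Let $\beta:=1-\gamma/\gamma'\in(0,\frac14]$. The quantity $\D$ enters only through the following bound on the gain from changing the duration of a trip.

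\begin{lemma}\label{lem:kernel}
There are an integer $K\ge3$ and $c_1>0$ such that, if $C_1$ is large and $t,\sigma$ are as in Proposition~\ref{prop:key}, then for $|x|\le t^2/2$ and all $y\in\R^d$,
\[
\sum_{k\in I}e^{-\gamma k}p_{\sigma+k}(x,y)\ge e^{c_1\sigma}p_\sigma(x,y)^{1-\beta},\qquad I:=\Z\cap(-\sigma,(K-1)\sigma].
\]
\end{lemma}

\begin{proof}
Let $\ell=|x-y|$. If $\ell\le\sqrt{\ei}\,\sigma$, then $p_\sigma\ge e^{\ei\sigma/4}$ by \eqref{gauss}, and the term $k=0$ suffices. Next, \eqref{gauss} and $\beta\le\frac14$ give $e^{-\gamma\sigma}p_{2\sigma}/p_\sigma^{1-\beta}\ge e^{\ell^2/8\sigma-C\sigma}$. So the term $k=\sigma$ suffices if $\ell\ge K_1\sigma$ for a large constant $K_1$.

In the remaining range, the infimum defining $a_\gamma(x,y)$ is attained at some $n\le K\sigma$, for a suitable $K$. The sum is then at least $e^{\gamma\sigma-a_\gamma}$. Moreover $y\in B(0,t^2)$, so
\[
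a_\gamma\le(1-\beta)a_{\gamma'}-\gamma\delta\ell+\gamma\D(t^2)\le\gamma\sigma-(1-\beta)\ln p_\sigma-\gamma\big(\delta\sqrt{\ei}\,\sigma-\D(t^2)\big).
\]
The last bracket is at least $\delta\sqrt{\ei}\,\sigma/2$ if $C_1$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Define
\[
Q(n,x):=\sum_{k\in I,\ n+k\ge1}e^{-\gamma k}w(n+k,x),\qquad A:=4K\sigma,\qquad\vartheta:=e^{-C_2\sigma}.
\]
The constant $C_2$ is chosen last, and the constants $C$ below do not depend on it. We claim that for all integers $1\le n\le2t$ and all $x\in\R^d$,
\begin{equation}\label{claim}
Q(n,x)\ge A\big(w(n,x)-\vartheta^{-\beta}w(n,x)^{1+\beta}\big).
\end{equation}
This implies the proposition. Indeed, if $w(n,x)\le2^{-1/\beta}\vartheta$, then $Q(n,x)\ge2K\sigma w(n,x)$. As $Q$ has at most $K\sigma$ terms, one of them exceeds $w(n,x)$, so $n$ is not a maximizer.

We prove \eqref{claim} by induction on $n$. Abbreviate $w=w(n,x)$ and $Q=Q(n,x)$. There is nothing to show unless
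\begin{equation}\label{wlog}
w<\vartheta\qquad\text{and}\qquad Q<Aw,
\end{equation}
which we assume from now on.

\emph{Step 1: early times and distant points.} Comparing Gaussian kernels in \eqref{gauss}, starting from time $0$, we find
\[
w(n+\sigma,x)\ge w\,(1+\sigma)^{-d/2}\exp\Big\{\frac{\sigma(|x|-1)_+^2}{2n(n+\sigma)}-\es\,n\Big\}.
\]
Suppose that $n\le(K+2)\sigma$. From $cn^{-d/2}e^{-(|x|+1)^2/2n}\le w<\vartheta$ we get $(|x|-1)_+^2/2n\ge C_2\sigma/2$ for large $C_2$. The exponent above is then at least $C_2\sigma/(2K+6)-C\sigma$. If instead $|x|>t^2/2$, the exponent is at least $ct^2$. In both cases $Q\ge e^{-\gamma\sigma}w(n+\sigma,x)\ge Aw$, contrary to \eqref{wlog}. Hence $n>(K+2)\sigma$ and $|x|\le t^2/2$. This also covers the start of the induction.

\emph{Step 2: linearization.} Let $f=w(n-\sigma,\cdot)$. By \eqref{wlog}, $w(n+k,x)\le Ae^{\gamma k}w\le e^{C\sigma}w$ for $k\in I$. We apply Lemma~\ref{lem:lin} at the times $n+k$, first with $\tau=\sigma$ and then with $\tau=\sigma+k$. Both are allowed by Step~1. For large $C_2$ this yields
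\begin{align}
S_\sigma Q(n-\sigma,\cdot)(x)&\le Q+e^{C\sigma}w^{4/3},\label{lin1}\\
\sum_{k\in I}e^{-\gamma k}S_{\sigma+k}f(x)&\le Q+e^{C\sigma}w^{4/3}\le2Aw.\label{lin2}
\end{align}
Likewise, by \eqref{harn} and Lemma~\ref{lem:lin} at time $n+2$, for every $y$,
\begin{equation}\label{lin3}
f(y)p_\sigma(x,y)\le C\int_{B(y,1)}w(n-\sigma+1,y')\,p_{\sigma+1}(x,y')\,dy'\le C\big(w(n+2,x)+e^{C\sigma}w^{4/3}\big)\le CAw.
\end{equation}

\emph{Step 3: contraction.} Combining \eqref{lin3}, Lemma~\ref{lem:kernel} and \eqref{lin2},
\[
S_\sigma(f^{1+\beta})(x)=\int\big(f(y)p_\sigma(x,y)\big)^\beta f(y)\,p_\sigma(x,y)^{1-\beta}dy\le CA^2e^{-c_1\sigma}w^{1+\beta}\le\tfrac12w^{1+\beta},
\]
provided $C_1$, and hence $\sigma$, is large. We insert the induction hypothesis at time $n-\sigma$ into \eqref{lin1}. As $S_\sigma f(x)\ge w$, we obtain
\[
Q\ge A\big(w-\tfrac12\vartheta^{-\beta}w^{1+\beta}\big)-e^{C\sigma}w^{4/3}.
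\]
Since $\beta<\frac13$ and $w<\vartheta$, the last term is at most $e^{C\sigma}\vartheta^{1/3}\cdot\vartheta^{-\beta}w^{1+\beta}\le\frac12\vartheta^{-\beta}w^{1+\beta}$ for large $C_2$. This proves \eqref{claim}.\qed

\section{Upper bounds for the randomized F-KPP equation}\label{sec:random}

Assume \eqref{FRD}. By \eqref{abd}, \eqref{tri} and the subadditive ergodic theorem, for $\gamma\ge\es$ the limit $\alpha_\gamma(x)$ exists a.s.\ and in $L^1$. It is a seminorm in $x$, and equals $\inf_n n^{-1}(\E a_\gamma(0,nx)+C)$. The same two estimates show that $a_\gamma$ is Lipschitz up to an additive constant. Hence, for every fixed $r$,
\begin{equation}\label{shape}
m^{-1}\sup_{x,y\in B(0,rm)}|a_\gamma(x,y)-\alpha_\gamma(y-x)|\to0\quad\text{in }L^1,\qquad m\to\infty.
\end{equation}
As an infimum of increasing affine functions, $a_\gamma$ is non-decreasing, concave and right-continuous in $\gamma$. The same is true for $\alpha_\gamma$. By Dini's theorem, $\alpha_\gamma\downarrow\alpha_\es$ uniformly on the unit sphere as $\gamma\downarrow\es$.

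\begin{lemma}\label{lem:tails}
For $\eta>0$ there are $c,C$ such that for all $x,y$, with $\ell=|x-y|$:
\begin{enumerate}
\item if $\gamma>\es$, then $\P\big(a_\gamma(x,y)\ge\alpha_\gamma(y-x)+\eta\ell\big)\le Ce^{-c\ell^d}$;
\item if $\gamma\ge\es$ and $\alpha_\gamma$ is a norm, then $\P\big(a_\gamma(x,y)\le\alpha_\gamma(y-x)-\eta\ell\big)\le Ce^{-c\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We apply Lemma~\ref{lem:tails} to pairs of lattice points in $B(0,r)$ at distance at least $C(\ln r)^{1/d}$ in part (a), and at least $C\ln r$ in part (b). Other pairs are handled by \eqref{abd} and \eqref{tri}. By the Borel-Cantelli lemma, for $\gamma>\es$ and $\eta>0$, a.s.\ for all large $r$ and all $x,y\in B(0,r)$,
\begin{equation}\label{unif}
-\eta|x-y|-C\ln r\le a_\gamma(x,y)-\alpha_\gamma(y-x)\le\eta|x-y|+C(\ln r)^{1/d}.
\end{equation}

(a) By concavity, the inequality in \eqref{VEL} persists when $\gamma$ is lowered towards $\es$. By compactness, a single $\gamma'\in(\es,\frac43\es]$ works for all $e$. For $\gamma\in(\es,\gamma')$ close to $\es$ and some $\delta>0$, we then have $\alpha_{\gamma'}(e)/\gamma'\ge\alpha_\gamma(e)/\gamma+2\delta$ for all $e$. Now \eqref{unif} gives $\D(r)=O(\ln r)$, and Theorem~\ref{thm:det} applies.

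(b) Choose $\gamma>\es$ and $\kappa$ with $\max_e\alpha_\gamma(e)<\kappa<\sqrt\gamma$. Corollary~\ref{cor:D} and the upper bound in \eqref{unif} give $\D(r)=O((\ln r)^{1/d})$.

(c) Choose $\gamma\in(\es,2\ei)$ and $\kappa^2\in(2(\gamma-\ei),\gamma)$. By Corollary~\ref{cor:D} and \eqref{abd}, $\D$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
(a) Fix a large $m$. For $|z-z'|=m$, define $\hat a(z,z')$ like $a_\gamma(z,z')$, but with the Dirichlet kernel of $B(z,m^2)$. At the optimal time $n\le Cm$ we have $p_n(z,z')\ge e^{-Cm}$, while paths leaving that ball contribute at most $e^{Cm-cm^3}$. So $a_\gamma\le\hat a\le a_\gamma+1$. By \eqref{shape}, $\E\hat a(z,z')\le\alpha_\gamma(z'-z)+\eta m/4$.

By \eqref{tri} we may assume $y-x=kme$ with $k\in\N$ and $|e|=1$, up to an error $Cm$. Let $\Lambda$ be the intersection of $B(0,k)$ with a unit grid in $e^\perp$. By \eqref{tri} and \eqref{abd},
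\[
a_\gamma(x,y)\le Ck+\frac1{|\Lambda|}\sum_{v\in\Lambda}\sum_{j=0}^{k-1}\hat a\big(x+v+jme,\,x+v+(j+1)me\big),
\]
with $C$ independent of $m$. Take $m\ge4C/\eta$. The double sum has at least $ck^d$ bounded terms, which split into boundedly many independent families. Hoeffding's inequality gives the claim.

(b) Let $N=(1-\eta)\alpha_\gamma$, and let $\tau$ be the exit time from $B(z,m)$. Call $z$ \emph{good} if
\begin{equation}\label{good}
E_z\Big[\exp\Big\{\int_0^\tau(\xi(X_s)-\gamma)\,ds+N(X_\tau-z)\Big\}\Big]\le1.
\end{equation}
Call a cube of the grid $m\Z^d$ good if all its points are good. The event $\{\tau>m^4\}$ contributes at most $e^{Cm-cm^2}$ to \eqref{good}. On its complement, let the path stay within distance $1$ of $X_\tau$ until time $\lceil\tau\rceil+1$, which costs a constant factor. This bounds the remaining contribution by
\[
C\sum_{n\le m^4+2}\int_{||z'-z|-m|\le1}e^{-\gamma n}p_n(z,z')\,e^{N(z'-z)}dz'\le Cm^{4+d}\sup_{||z'-z|-m|\le1}e^{N(z'-z)-a_\gamma(z,z')}.
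\]
By \eqref{shape}, the probability $p$ that a cube is bad tends to $0$ as $m\to\infty$.

For large $m$ the states of the cubes are finitely dependent, with a range depending only on $d$. Consider sequences of $j$ cubes that start at the cube of $x$, in which consecutive cubes coincide or touch. The probability that one of them contains more than $\eta'j$ distinct bad cubes is at most $3^{dj}2^jp^{c\eta'j}$. This is at most $e^{-j}$ once $p\le p_0(d,\eta')$. Outside an event of probability $Ce^{-\ell/m}$, there is thus no such sequence with $j\ge\ell/m-2$. We work on this complement.

Let $\tilde\gamma>\gamma$, let $H$ be the hitting time of $\overline{B(y,1)}$, and put $f(z)=E_z[e^{\int_0^H(\xi(X_s)-\tilde\gamma)ds};H<\infty]$. Then $0<f\le1$, and $f$ is strictly subharmonic outside $\overline{B(y,1)}$. By \eqref{harn}, $a_{\tilde\gamma}(x,y)\ge-\ln f(x)-C$. Starting from $z_0=x$, and as long as $|z_i-y|>m+1$, we choose $z_{i+1}\in\partial B(z_i,m)$ as follows.
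\begin{itemize}
\item If $z_i$ is good, the strong Markov property and \eqref{good} allow us to require that $f(z_{i+1})\ge e^{N(z_{i+1}-z_i)}f(z_i)$.
\item If $z_i$ is bad, let $z_{i+1}$ maximize $f$ over $\overline{B(z_i,m)}$.
\end{itemize}
The values $f(z_i)$ increase, so the chain never returns to $B(z_i,m)$ after a bad $z_i$. Each cube therefore contains at most $C(d)$ bad points of the chain. For small $\eta'$ and every $j\ge\ell/m-2$ not exceeding the length of the chain, we conclude that
\[
-\ln f(x)\ge\sum_{i<j,\ z_i\text{ good}}N(z_{i+1}-z_i)\ge(1-\eta)\sum_{i<j}N(z_{i+1}-z_i).
\]
Hence the chain terminates, which takes at least $\ell/m-2$ steps, and $-\ln f(x)\ge(1-\eta)N(y-x)-Cm$. Let $\tilde\gamma\downarrow\gamma$ and rename $\eta$ to finish the proof.
\end{proof}

\section{Unbounded transition fronts}\label{sec:lower}

\subsection{Traps}

Fix $b\in[\ei,\es/2)$ and write $\mu_\gamma=\sqrt{2(\gamma-b)}$. For $0<\zeta\le\es/2-b$ set $\lambda=\es-\zeta$. The derivative of $\mu_\gamma/\gamma$ is $(2b-\gamma)/(\gamma^2\mu_\gamma)$, so for some $c_2=c_2(b,\es)>0$,
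\begin{equation}\label{gain}
\mu_\lambda-\lambda\mu_\es/\es\ge c_2\zeta.
\end{equation}
For a vector $\theta$ with $|\theta|=\mu_\lambda$, let
\[
\M_t:=\exp\Big\{\int_0^t(\xi(X_s)-\lambda)\,ds+\theta\cdot(X_t-X_0)\Big\}.
\]
It is a supermartingale while $X$ stays in a region where $\xi\le b$.

\begin{definition}
The ball $B(x_0,R)$ is a \emph{$(W,\zeta)$-trap} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item $\xi\ge\es-1/W$ on $B(x_0,W)$.
\item Every point of $\partial B(x_0,R)$ is within distance $R/W$ of some $y'\in\partial B(x_0,R)$ such that $\xi\ge b-1/W$ on the $W$-neighborhood of the segment $[x_0,y']$.
\item If $\tau$ is the exit time from $\mathcal A=\{W+3<|x-x_0|<R\}$, then $E_z[\M_\tau]\le e^W$ for all $z\in\mathcal A$ and all $|\theta|=\mu_\lambda$.
\end{enumerate}
\end{definition}

A trap widens the front, whatever the shape of the incoming solution.

\begin{proposition}\label{prop:trap}
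There are $c,C$ such that, if $B(x_0,R)$ is a $(W,\zeta)$-trap with $W\ge C/\zeta$, $R\ge W^2$ and $|x_0|\ge2R$, then $\underline L_\varepsilon(t_0)\ge c\zeta R$ for some $t_0\in[c|x_0|,C|x_0|]$.
\end{proposition}

\begin{lemma}\label{lem:exist}
Let $\xi$ be given by \eqref{poi}. In each of the following cases, for large $R$ there is an event which depends only on the Poisson points in $B(x_0,2R)$ and on which $B(x_0,R)$ is a $(W,\zeta)$-trap.
\begin{enumerate}
\item If $\es>2\ei$, take $b=\ei$, $\zeta=\es/2-\ei$ and any fixed $W\ge1$. The event has probability at least $e^{-CR^d}$.
\item If the marks are uniform and $\alpha^2>\es$, take $b$ with $\es<2(\es-b)<\alpha^2$, $W=(\ln R)^{4d+10}$ and $\zeta=W^{-1/2}$. The event has probability at least $e^{-RW^{2d}}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $x_0=n^2e_1$. In case (a) let $W$ be a large constant and $CR^d=\ln n$. In case (b) let $RW^{2d}=\ln n$. For large $n$ the events of Lemma~\ref{lem:exist} are independent and have probability at least $1/n$, so a.s.\ infinitely many occur. Proposition~\ref{prop:trap} then gives times $t_0$ of order $n^2$ with $\underline L_\varepsilon(t_0)\ge c\zeta R$, which proves both claims.
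\end{proof}

\subsection{Proof of Proposition~\ref{prop:trap}}

Let $T$ be the first time at which $w(\cdot,x_0)$ reaches $\frac12$. By Lemma~\ref{lem:spread}, $T\le C|x_0|$. We first bound $w$ on $\partial\mathcal A$ in terms of $T$, using subsolutions. Note that $W$ and $\ln R$ are at most $CR/W$.

Let $\phi$ be the principal Dirichlet eigenfunction of $-\frac12\Delta$ on $B(0,W)$, with maximum $1$. Its eigenvalue is $C/W^2$. By (T1) and \eqref{NL}, $Ae^{\lambda't}\phi(\cdot-x_0)$ is a subsolution while it stays below $1/W$, where $\lambda':=\es-C/W\ge\lambda$. With Lemma~\ref{lem:spread}(b) this shows that, for $s\ge1$ and $A\le1/W$,
\begin{equation}\label{ignite}
w(s,\cdot)\ge A\phi(\cdot-x_0)\quad\Longrightarrow\quad T\le s+\ln(1/A)/\lambda'+C\ln W.
\end{equation}
If $|y-x_0|=W+3$ and $s\ge1$, then $w(s+W,\cdot)\ge e^{-CW}w(s,y)$ on $B(x_0,W)$ by \eqref{harn}. Therefore
\begin{equation}\label{inner}
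w(s,y)\le\exp\{-\lambda(T-s)+CW\}.
\end{equation}

Now let $|y-x_0|=R$ and $s\ge1$, and take $y'$ from (T2). By \eqref{harn}, $w(s+R/W,\cdot)\ge e^{-CR/W}w(s,y)$ on $B(y',W)$. Write $\mu=\mu_\es$ and $v=\mu(x_0-y')/R$. For $0\le r\le R/\mu$ consider
\[
\underline w(r,x)=A_0\,e^{(b-\mu^2/2-C/W)r}e^{-v\cdot z}\phi(z),\qquad z=x-y'-rv,\qquad A_0=e^{-C'R/W}w(s,y).
\]
It satisfies $\underline w_r-\frac12\Delta\underline w\le(b-C'/W)\underline w$ on its support if the constant $C$ in the exponent is large enough in terms of $C'$. Since $\mu^2/2=\es-b>b$, it stays below $1/W$ for large $C'$. By (T2) it is thus a subsolution, and it starts below $w(s+R/W,\cdot)$. We have $(b-\mu^2/2)/\mu=\es/\mu-\mu$. So \eqref{ignite} applies at time $s+R/W+R/\mu$ with
\[
A=w(s,y)\exp\{(\es/\mu-\mu)R-CR/W\}.
\]
Using $\lambda\le\lambda'=\es-C/W$, we get $T-s\le-\lambda^{-1}\ln w(s,y)+\mu R/\es+CR/W$, that is,
\begin{equation}\label{outer}
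w(s,y)\le\exp\{-\lambda(T-s)+\lambda\mu_\es R/\es+CR/W\}.
\end{equation}

Averaging (T3) over $\theta$ gives
\[
E_z\big[e^{\int_0^\tau(\xi(X_s)-\lambda)ds+\mu_\lambda|X_\tau-z|}\big]\le CR^de^W.
\]
For $z\in\mathcal A$ and $1\le t\le T$, the Feynman-Kac formula yields
\[
w(t,z)\le E_z\big[e^{\int_0^\tau\xi(X_s)ds}\,w(t-\tau,X_\tau);\tau\le t-1\big]+e^{\es T}\sup_{\mathcal A}w(1,\cdot).
\]
The last term is at most $e^{C|x_0|-c|x_0|^2}$. Inserting \eqref{inner}, \eqref{outer} and \eqref{gain} into the first one, we obtain
\[
w(t,z)\le e^{CR/W}\big(e^{-c_2\zeta R+\mu_\lambda|z-x_0|}+e^{-\mu_\lambda|z-x_0|}\big)+e^{C|x_0|-c|x_0|^2}.
\]
Let $c_3=\min(c_2/(4\mu_\es),1/(4\es))$. If $\zeta W$ is large enough, the right-hand side is smaller than $\varepsilon$ whenever $c_3\zeta R\le|z-x_0|\le2c_3\zeta R$.

Let $t_0\le T$ be the first time at which $w$ reaches $\varepsilon$ in the closed ball of radius $2c_3\zeta R$ around $x_0$. By Lemma~\ref{lem:spread}(a), $t_0\ge c|x_0|$. The previous estimate and the maximum principle argument behind it apply equally to $z$ in the stated shell at all times up to $t_0$, so the point $x$ at which $\varepsilon$ is reached lies in $B(x_0,c_3\zeta R)$. Then $w(t_0,x)=\varepsilon$, while $w(t_0,\cdot)\le\varepsilon$ on $B(x,c_3\zeta R)$. Hence $\underline L_\varepsilon(t_0)\ge c_3\zeta R$.\qed

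\subsection{Proof of Lemma~\ref{lem:exist}}

Call $\ei+(\es-\ei)m^i$ the \emph{height} of $\omega^i$, and tile $\R^d$ by cubes of diameter $1$.

(a) Require that each cube meeting $B(x_0,W)$ contain exactly one point, of height at least $\es-1/W$, and that there be no other point in $B(x_0,R+2)$. This has probability at least $e^{-CR^d}$. Conditions (T1) and (T2) are clear, and (T3) holds because $\xi=b$ on $\mathcal A$.

(b) Since $\alpha^2\le2(\es-\ei)$ by \eqref{abd}, we have $b>\ei$. We begin with an estimate for the unmodified medium. Let $p^B$ be the Dirichlet kernel of $B=B(x_0,R+1)$. We claim that, with probability at least $\frac12$,
\begin{equation}\label{bulk}
\sum_{n\ge1}e^{-\lambda n}\int_Bp^B_n(z,y)\,e^{\mu_\es|y-z|}dy\le R^C\qquad\text{for all }z\in B.
\end{equation}
Cover $B$ by disjoint cubes $U$ of side $s=(\ln R)^2$. With probability tending to one, each of them contains a unit ball $U'$ on which $\xi=\ei$. The Poincar\'e inequality gives $\int_U\phi^2\le Cs^{d+2}(\int_U|\nabla\phi|^2+\int_{U'}\phi^2)$. So the Dirichlet spectrum of $\frac12\Delta+\xi$ in $B$ lies below $\es-g$, where $g=c(\ln R)^{-2d-4}$, and $p_n^B\le Ce^{(\es-g)n}$.

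Next, choose $\eta>0$ with $(1-\eta)(\alpha-\eta)\ge\mu_\es$. By Lemma~\ref{lem:tails}(b), with probability tending to one,
\[
p_n(z,y)\le R^Ce^{\es n-(\alpha-\eta)|y-z|}\qquad\text{for all }z,y\in B,\ n\in\N.
\]
The geometric mean of the two bounds, with weights $\eta$ and $1-\eta$, is at most $R^Ce^{(\es-\eta g)n-\mu_\es|y-z|}$. Since $\zeta=o(g)$, this proves \eqref{bulk}.

We now build the channels. Let $\Sigma$ be the union of the segments from $x_0$ to the points of an $R/W$-net of $\partial B(x_0,R)$ with at most $CW^{d-1}$ elements. Let $D(x)=\dist(x,\Sigma)$, and let $\xi'$ be the potential generated by the Poisson points in $\{D>4W\}$. As $\xi'\le\xi$, it satisfies \eqref{bulk} with probability at least $\frac12$. Independently of this, we prescribe the points in $\{D\le4W\}$:
\begin{itemize}
\item each cube meeting $B(x_0,W)$ contains exactly one point, of height at least $\es-1/W$;
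\item each other cube meeting $\{D\le W\}$ contains exactly one point, of height in $[b-1/W,b]$;
\item there are no further points.
\end{itemize}
The set $\{D\le4W\}$ has volume at most $CRW^{2d-2}$. So the total probability is at least $\frac12\exp\{-CRW^{2d-2}\ln W\}\ge e^{-RW^{2d}}$. Conditions (T1) and (T2) hold by construction.

To verify (T3), let $\Pi=\{D=2W\}$. Inside $\mathcal A$ we have $\xi\le b$ where $D\le2W$, and $\xi=\xi'$ where $D\ge2W$. Moreover, $\xi=\ei$ within distance $W/2$ of $\Pi$. We split the path up to time $\tau$ into alternating stages.

In a stage of the first kind, it runs until it hits $\Pi$ or leaves $\mathcal A$, at a time $\tau_1$. If it starts in $\{D\le2W\}$, then $E[\M_{\tau_1}]\le1$. Otherwise $E[\M_{\tau_1}]\le R^C$. The latter follows from \eqref{bulk} for $\xi'$, by letting the path stay within distance $1$ of $X_{\tau_1}$ until time $\lceil\tau_1\rceil+1$.

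In a stage of the second kind, the path starts on $\Pi$ and runs until $\tau\wedge\tau_2$, where $\tau_2$ is the time at which it has moved a distance $W/2$. Here $E[\M_{\tau\wedge\tau_2}]\le1$. By Girsanov's theorem, with $E^\theta$ referring to Brownian motion with drift $\theta$,
\[
E[\M_{\tau_2}]=E^\theta\big[e^{-(b-\ei)\tau_2}\big]\le Ce^{-cW}.
\]

Each completed pair of stages thus contributes a factor $CR^Ce^{-cW}\le\frac12$. Summing over the number of such pairs gives $E_z[\M_\tau]\le4R^C\le e^W$.\qed

\appendix
\section{Appendix: All three regimes occur}

Let $\xi$ be given by \eqref{poi} and let $V=\es-\xi$. By isotropy we regard $\alpha_\gamma$ as a number, so that $\alpha=\alpha_\es$.

\begin{lemma}\label{lem:app}
\begin{enumerate}
\item $\alpha^2<2\E V(0)$.
\item $\alpha^2\to2h$ as $\nu\to0$.
\item $\liminf_{\gamma\to\infty}(\alpha_\gamma^2-2(\gamma-\es))\ge2\E V(0)$.
\end{enumerate}
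\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
By (a) and (b), $h<\alpha^2<2h$ for small $\nu$. By Lemma~\ref{lem:conc}, $\gamma\mapsto\alpha_\gamma^2$ is concave. By (a) and (c), $\alpha_\gamma^2-\alpha^2>2(\gamma-\es)$ for large $\gamma$. So the right derivative of $\alpha_\gamma^2$ at $\es$ equals $2\kappa$ for some $\kappa\in(1,\infty]$, which depends on $\ei$ and $\es$ only through $h$. The function $\alpha_\gamma^2/\gamma^2$ increases strictly at $\es$ if $\es>\alpha^2/\kappa$. Thus \eqref{VEL} holds for $\es>\es_0:=\max(h,\alpha^2/\kappa)$. Since $\es<2\ei$ is equivalent to $\es>2h$, the claim follows from Theorems~\ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:app}]
(a) Let $g=-(V-\E V)*\psi*\psi$, with a smooth even mollifier $\psi$ of small support. Then $\E g=0$ and $\E[Vg]<0$, all fields being evaluated at the origin. Let $f=1+sg$ with $s>0$ small, and let $|\theta|=\alpha$. The diffusion with drift $u=(\frac12\nabla f+\theta)/f$ preserves the measure $f\,dx$. Hence $f\,d\P$ is invariant for the environment seen from it. By Girsanov's theorem and Jensen's inequality,
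\begin{align*}
\frac1n\E\Big[f\ln E_0\big[e^{\theta\cdot X_n-\int_0^nV(X_r)dr}\big]\Big]&\ge\E\big[f(\theta\cdot u-\tfrac12|u|^2-V)\big]\\
&=\alpha^2\Big(1-\E\Big[\frac1{2f}\Big]\Big)-\E\Big[\frac{|\nabla f|^2}{8f}+Vf\Big].
\end{align*}
The inner expectation on the left is at most $1+\int_{|y|\le Cn}e^{\alpha|y|-a_\es(0,y)}dy$. By \eqref{shape}, the left-hand side is therefore at most $o(1)$. This gives $\alpha^2/2\le\E V+s\E[Vg]+O(s^2)$, which is smaller than $\E V$ for small $s$.

(b) We repeat the proof of Lemma~\ref{lem:tails}(b) with $\gamma=\es$ and $N=(1-\eta)\sqrt{2h}\,|\cdot|$. For $m\ge m_0(\eta)$, condition \eqref{good} holds whenever $\xi=\ei$ on $B(z,m)$. For fixed $m$ we thus have $p\le p_0$ once $\nu$ is small, and that proof yields $\alpha\ge(1-\eta)^2\sqrt{2h}$. The matching upper bound is \eqref{abd}.

(c) Let $d_\gamma$ be the distance for the length element $\sqrt{2(\gamma-\xi)}\,|dx|$. The function $d_\gamma(\cdot,y)$ is $\gamma$-admissible, so $a_\gamma\ge d_\gamma-C(\gamma)$ by \eqref{davies}. A geodesic $\varphi$ from $0$ to $ne_1$ has Euclidean length at most $(1+C/\gamma)n$. Expanding the square root,
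\[
d_\gamma(0,ne_1)\ge\sqrt{2\gamma}\,n-(2\gamma)^{-1/2}\int_\varphi\xi-C\gamma^{-3/2}n.
\]
It suffices to show the following for each $\eta\in(0,1)$ and some $\eta'>0$. With probability tending to one, all curves $\varphi$ from $0$ to $ne_1$ of length at most $(1+\eta')n$ satisfy $\int_\varphi\xi\le(\E\xi(0)+C\eta)n$.

Let $n=km$, parametrize $\varphi$ by arc length, and cut it at its first visits to the hyperplanes $\{x_1=jm\}$. The $j$-th piece has length $m+u_j$, where $\sum_ju_j\le\eta'n$, and $\int|\dot\varphi-e_1|^2=2u_j$ on it. Let $y_j$ be a nearest point to its start on the grid of mesh $\eta$ in the hyperplane. For $s\le m$ the piece stays within distance $C\eta+\sqrt{2mu_j}$ of $y_j+se_1$. As $\xi$ is Lipschitz, the choice $\eta'=(\eta/m)^2$ gives
\[
\int_\varphi\xi\le\sum_{j=0}^{k-1}\int_0^m\xi(y_j+se_1)\,ds+C\eta n.
\]
For a fixed sequence $(y_j)$, Hoeffding's inequality shows that the sum exceeds $(\E\xi(0)+\eta)n$ with probability at most $Ce^{-c\eta^2n}$, where $c$ does not depend on $m$. There are at most $(Cm/\eta)^{dk}$ possible sequences. For large $m$ a union bound completes the proof.
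\end{proof}

\end{document}
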